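\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\gs}{\mathbf s}
\newcommand{\al}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\oJ}{\mathsf J}
\newcommand{\oC}{\mathsf C}
\newcommand{\oE}{\mathsf E}
\newcommand{\oW}{\mathsf W}

\title{Homogeneous solutions to the Pfaff lattice\\ and the classification of Jack $\tau$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler, Kuznetsov and van Moerbeke found two families of Jack polynomials among the $\tau$-functions of the Pfaff lattice: rectangles at $\al=1/2$, and two-row shapes. We determine all Jack polynomials with this property, for every shape, every parameter and every scalar rescaling of the times. Up to duality, and apart from Schur polynomials and cases of degree at most three, there is exactly one further family. It consists of the hooks $(n-1,1)$ at $\al=(n-4)/(4n-4)$, and is given by bordered Pfaffians.

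The classification holds more generally for homogeneous eigenfunctions of the Laplace--Beltrami operator. We also determine which Macdonald polynomials, in the standard times, are Pfaff $\tau$-functions.
\end{abstract}

\tableofcontents

\section{Introduction}

\noindent{\bf Maya diagrams}: Let $t=(t_1,t_2,\dots)$, with $\deg t_k=k$. Symmetric functions are viewed as polynomials in $t$ through $p_k=kt_k$. We write $\gs_\mu(t)$ for the Schur polynomials, $\mu'$ for the conjugate partition, and
\[
\xi(t,z)=\sum_{k\ge1}t_kz^k,\qquad e^{\xi(t,z)}=\sum_n\gs_n(t)z^n,\qquad \tilde\gs_n(t)=\gs_n(2t).
\]
The Maya diagram of $\mu$ with charge $\ell\in\frac12\BZ$ is the set $I=\{\mu_i-i+\ell: i\ge1\}$, and we put $\gs_I=\gs_\mu$. The elements of $\BZ+\ell$ are called \emph{sites}.

\bigbreak
\noindent{\bf Pfaff $\tau$-functions}: The Pfaff lattice, or charged DKP hierarchy, has the bilinear form \cite{ASvM,KL1,vdL}
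\begin{multline}\label{bil}
\operatorname{Res}_z\Bigl(z^{\ell-\ell'-2}e^{\xi(t-t',z)}\tau_\ell(t-[z^{-1}])\,\tau_{\ell'+2}(t'+[z^{-1}])\\
+z^{\ell'-\ell-2}e^{\xi(t'-t,z)}\tau_{\ell+2}(t+[z^{-1}])\,\tau_{\ell'}(t'-[z^{-1}])\Bigr)=0.
\end{multline}
Here $[z]=(z,z^2/2,\dots)$, and $\ell,\ell'$ run over the integers of one parity. A nonzero polynomial is a \emph{Pfaff $\tau$-function} if it occurs in some sequence of formal power series solving (\ref{bil}). We impose no boundary condition such as $\tau_0=1$. The necessary conditions below therefore apply to the finite and semi-infinite lattices with any initial moment matrix.

\bigbreak
\noindent{\bf Homogeneous solutions}: Split $\BZ$ or $\BZ+\frac12$ into disjoint sets $F,X,Z$, where $F$ is a Maya diagram and $X=-X$ consists of $2m$ nonzero sites. Let $X_+$ be the positive half of $X$. Choose nonzero numbers $b_z=-b_{-z}$, $z\in X$, and set
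\begin{equation}\label{fr}
f_r=\sum_{S\subset X_+,\ |S|=r}\ \Bigl(\prod_{z\in S}(-1)^{|F\cap(-z,z)|}\,b_z\Bigr)\gs_{F\cup S\cup(-S)} .
\end{equation}

\begin{theorem}\label{Thom}
A nonzero homogeneous polynomial is a Pfaff $\tau$-function if and only if it is a multiple of a Schur polynomial or of a polynomial (\ref{fr}) with $1\le r\le m-1$.
\end{theorem}

The rational solutions of \cite[Theorem 1.1]{AKvM} are those for which $F$ is a half-line. Theorem \ref{Thom} is a short consequence of the normal form of pure spinors. Spinor methods also give the Pfaffian formulas for polynomial $\tau$-functions in \cite{KL2} and the Schur series in \cite{OST}. Two special cases will recur, both with $b_z=z$.

\begin{itemize}
\item Let $2M=k+2r-1$, $F=\{x<-M\}$ and $X=\{0<|z|\le M\}$. We denote $f_r$ by $R_{k,r}$. In particular $R_{n,1}=\frac12\tilde\gs_n$.
\item Let $2M=n+2$, $F=\{x<-M\}\cup\{1-M\}$ and $X=\{\pm M\}\cup\{0<|z|\le M-2\}$. Then $2f_1$ equals
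\begin{equation}\label{G}
G_n=-(n+2)\gs_n+\sum_{\substack{i\ge j\ge1\\ i+j=n-1}}(i-j+1)\gs_{(i,j,1)} .
\end{equation}
\end{itemize}

\bigbreak
\noindent{\bf Jack polynomials}: Let $P^{(\al)}_\lb$ be the monic Jack polynomials \cite{Mac,St}. They form a basis whenever $\al\notin\mathbb Q_{\le0}$. It is proved in \cite[Section 7]{AKvM} that $R_{k,r}$ is a multiple of $P^{(1/2)}_{(k^r)}(t)$, and that two-row polynomials $P^{(\al)}_\lb(\al t)$ are Pfaff $\tau$-functions. These examples scale the times differently, so we consider $P^{(\al)}_\lb(ct)$ for all $c\ne0$. Being a Pfaff $\tau$-function is preserved by the two \emph{dualities}
\begin{equation}\label{dual}
(\lb,\al,c)\mapsto(\lb,\al,-c),\qquad(\lb,\al,c)\mapsto(\lb',1/\al,-c/\al).
\end{equation}
In degree at most two, every nonzero homogeneous polynomial is a Pfaff $\tau$-function. Our main result settles all other degrees.

\begin{theorem}\label{Tjack}
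Let $\al\in\BC\setminus\mathbb Q_{\le0}$, $c\neq0$ and $|\lb|=n\ge3$. Then $P^{(\al)}_\lb(ct)$ is a Pfaff $\tau$-function if and only if, up to the dualities (\ref{dual}), one of the following holds:
\begin{enumerate}
\item[(i)] $\al=c=1$;
\item[(ii)] $\lb$ has at most two rows and $c=\al$;
\item[(iii)] $\lb=(n)$ and $c=2\al$;
\item[(iv)] $\lb$ is a rectangle, $\al=1/2$ and $c=1$;
\item[(v)] $\lb=(n-1,1)$, $n\ge5$, $\displaystyle\al=\al_n:=\frac{n-4}{4(n-1)}$ and $c=2\al$;
\item[(vi)] $\lb=(2,1)$ and $\al=-2c^2$.
\end{enumerate}
\end{theorem}

Case (i) is classical, and (ii)--(iv) come from the construction in \cite{AKvM}. To our knowledge, the family (v) and the completeness of the list are new. The polynomial in (v) is a multiple of $G_n$. It lies outside the family of \cite{AKvM}, and its chain begins with $t_1$ instead of $1$; see Section 7.

\begin{corollary}\label{Cchain}
Let a sequence of polynomials, with finitely many nonzero members, solve (\ref{bil}). Suppose that some nonzero member, other than the first two and the last two, is a multiple of $P^{(\al)}_\lb(ct)$, with $\al\notin\mathbb Q_{\le0}$ and $c\ne0$. Then the sequence is the rectangular chain $(R_{N-2r,r})_r$ for some $N$. This holds up to a shift of the index, factors $C\gamma^r$, and reversal combined with $t\mapsto-t$.
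\end{corollary}

\bigbreak
\noindent{\bf Eigenfunctions}: With $\partial_k=\partial/\partial t_k$, define
\[
\oJ=\frac12\sum_{i,j\ge1}p_{i+j}\partial_i\partial_j,\qquad
\oC=\frac12\sum_{i,j\ge1}p_ip_j\partial_{i+j},\qquad
\oE=\frac12\sum_{k\ge1}(k-1)p_k\partial_k .
\]
By \cite{St}, $P_\lb^{(\al)}(ct)$ is an eigenfunction of the Laplace--Beltrami operator
\[
D_{\al,c}=\frac\al c\,\oJ+c\,\oC+(\al-1)\oE .
\]
We derive Theorem \ref{Tjack} from the next statement. It also covers negative rational $\al$, and linear combinations within a degenerate eigenspace. The dualities now send $(f(t),\al,c)$ to $(f(-t),\al,-c)$ and to $(f(t),1/\al,-c/\al)$.

\begin{theorem}\label{Teig}
Let $\al c\ne0$, and let $f$ be a homogeneous eigenfunction of $D_{\al,c}$ of degree $n\ge3$. Then $f$ is a Pfaff $\tau$-function if and only if, up to the dualities and a constant factor, one of the following holds:
\begin{enumerate}
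\item[(i)] $\al=c=1$ and $f$ is a Schur polynomial;
\item[(ii)] $c=\al$ and $f$ is a combination of $\gs_\mu$ with at most two rows;
\item[(iii)] $c=2\al$ and $f=\tilde\gs_n$;
\item[(iv)] $(\al,c)=(1/2,1)$ and $f=R_{k,r}$;
\item[(v)] $n\ge5$, $(\al,c)=(\al_n,2\al_n)$ and $f=G_n$;
\item[(vi)] $f=\gs_3+\beta\,\gs_{(1,1,1)}$ for some $\beta\ne0$.
\end{enumerate}
\end{theorem}

\bigbreak
\noindent{\bf Macdonald polynomials}: We call the Macdonald parameters $q,T$, and keep $p_k=kt_k$.

\begin{theorem}\label{Tmac}
Suppose $q^iT^j\ne1$ for all integers $i,j\ge0$, not both zero. Then $P_\lb(q,T)$ is a Pfaff $\tau$-function if and only if $T=q$, or $\lb_1\le2$, or $T=q^2$ and $\lb$ is a rectangle.
\end{theorem}

A $q$-deformation of the rational solutions was announced in \cite{AKvM}. The case $T=q^2$ follows from the known constant term representation of rectangular Macdonald polynomials (compare \cite{Cai,Mat}). The main content of Theorem \ref{Tmac} is the converse.

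\section{Fermions and the proof of Theorem \ref{Thom}}

For a Maya diagram $I=\{x_1>x_2>\cdots\}$, let $|I\rangle=e_{x_1}\wedge e_{x_2}\wedge\cdots$. Let $\psi_x$ be exterior multiplication by $e_x$, and $\psi_x^*$ the corresponding contraction. In each charge, the boson--fermion correspondence identifies $|I\rangle$ with $\gs_I$, and
\begin{equation}\label{bf}
p_k=\sum_x\psi_{x+k}\psi_x^*,\qquad\partial_k=\sum_x\psi_{x-k}\psi^*_x .
\end{equation}
A sequence $(\tau_\ell)$ becomes a formal sum $\Phi$ whose component of charge $\ell$ is $\tau_\ell$. According to \cite{KL1,vdL}, equation (\ref{bil}) is equivalent to
\begin{equation}\label{pure}
\sum_x\bigl(\psi_x\Phi\otimes\psi_x^*\Phi+\psi^*_x\Phi\otimes\psi_x\Phi\bigr)=0 .
\end{equation}
For a finite-dimensional space $V$, the nonzero solutions of (\ref{pure}) in $\bigwedge V$ are the pure spinors. These are the elements
\begin{equation}\label{normal}
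C\,e^{\om}\wedge v_1\wedge\dots\wedge v_k ,
\end{equation}
with $C\ne0$, $\om\in\bigwedge^2V$ and independent $v_i\in V$; see \cite[Chapter III]{Ch} and \cite{KL1}.

\begin{lemma}\label{Lef}
Let $\om\in\bigwedge^2V$ have rank $2m$, and let $\eta\in\bigwedge^pV$. If $p+j\le m$ and $\eta\wedge\om^j=0$, then $\eta=0$.
\end{lemma}

\begin{proof}
For $\dim V=2m$, this follows from the classical Lefschetz isomorphism $\om^{m-p}:\bigwedge^pV\to\bigwedge^{2m-p}V$. In general, write $V=V_0\oplus V_1$ with $\om\in\bigwedge^2V_0$ nondegenerate, and treat each summand $\bigwedge^iV_0\otimes\bigwedge^{p-i}V_1$ separately.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thom}]
Formula (\ref{fr}) says that
\begin{equation}\label{agp}
f_r=\frac{\om^r}{r!}|F\rangle,\qquad\om=\sum_{z\in X_+}b_z\psi_z\psi_{-z}.
\end{equation}
After a translation making the sites integers, $e^\om|F\rangle$ solves (\ref{pure}). This proves sufficiency; Schur polynomials correspond to $\om=0$.

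Conversely, let a homogeneous polynomial $f\neq0$ be a component of a solution $\Phi$. Let $\pi$ be the projection onto the diagrams that contain all sites below $-R$ and none above $R$. Take $R$ so large that $\pi f=f$. For $|x|\le R$, $\pi$ commutes with $\psi_x$ and $\psi_x^*$. For $|x|>R$, one of $\pi\psi_x$ and $\pi\psi^*_x$ vanishes. Hence $\pi\Phi$ solves (\ref{pure}) for $V=\operatorname{span}\{e_x:|x|\le R\}$, and
\[
f=C\,\frac{\om^r}{r!}\wedge v_1\wedge\dots\wedge v_k .
\]
Let $2m$ be the rank of $\om$ modulo the $v_i$, so that $0\le r\le m$.

By homogeneity, $f$ is an eigenvector of the derivation $\delta:e_x\mapsto xe_x$. Therefore $U=\{v\in V:v\wedge f=0\}$ is $\delta$-stable, and so is spanned by some of the $e_x$. If $r=0$ or $r=m$, then $f$ is decomposable, and hence a multiple of a Schur polynomial.

Let $0<r<m$. Lemma \ref{Lef} gives $U=\operatorname{span}(v_i)$. Thus $v_1\wedge\dots\wedge v_k$ is a multiple of some $|F\rangle$, and we may discard the terms of $\om$ that involve sites of $F$. Then $\delta(\om^r)=r\sigma\om^r$ for some $\sigma$, that is,
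\[
(\delta\om-\sigma\om)\wedge\om^{r-1}=0 .
\]
Since $r+1\le m$, Lemma \ref{Lef} gives $\delta\om=\sigma\om$. So $\om$ is a combination of $m$ terms $e_x\wedge e_{\sigma-x}$. Translating the sites by $-\sigma/2$ yields (\ref{agp}).
\end{proof}

For $0<r<m$, the polynomial $f_r$ determines its data, up to a common factor in the $b_z$. Indeed, $F$ is the intersection of its diagrams, and $F\cup X$ is their union. From now on we write
\[
r'=m-r,\qquad M>K\ \text{ for the two largest sites of }X,\qquad\rho=b_K/b_M .
\]

We call $f(-t)$ the \emph{transpose} of $f(t)$. Since $\gs_\mu(-t)=(-1)^{|\mu|}\gs_{\mu'}(t)$, transposition replaces each diagram by the negative of its complement. It preserves the form (\ref{fr}), up to a factor, and acts on the data by
\begin{equation}\label{transp}
(F,X,Z,r,b_z)\longmapsto(-Z,X,-F,r',\pm1/b_z).
\end{equation}

\section{The Laplace--Beltrami operator as a two-body operator}

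Consider the three-dimensional space of operators
\begin{equation}\label{H}
H=u_1\oJ+u_2\oC+u_3\oE,
\end{equation}
and put
\[
A=\tfrac12(u_2-u_1-u_3),\qquad B=\tfrac12(u_1-u_2-u_3).
\]
Transposition changes the signs of $u_1$ and $u_2$, so it exchanges $A$ and $B$. For $H=D_{\al,c}$,
\begin{equation}\label{AB}
A=\frac{(c-\al)(1+c)}{2c},\qquad B=\frac{(c+\al)(1-c)}{2c}.
\end{equation}
We have $A=B=0$ exactly when $H$ is a multiple of the cut-and-join operator $\oW=\oJ+\oC=D_{1,1}$. This operator satisfies $\oW\gs_\mu=\kappa_\mu\gs_\mu$, where $\kappa_\mu=\sum_{(i,j)\in\mu}(j-i)$.

A \emph{move} $(x,y)\to(x',y')$ consists of four distinct sites with $x+y=x'+y'$. It acts by $\psi_{x'}\psi_{y'}\psi_y^*\psi_x^*$, removing $x,y$ and adding $x',y'$. The move is \emph{inward} if the lowest of its four sites is removed, and \emph{outward} otherwise.

\begin{lemma}\label{Ltwo}
In the Schur basis, $H$ is the sum of a diagonal operator and
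\[
\sum h(x,y;x',y')\,\psi_{x'}\psi_{y'}\psi_y^*\psi_x^* .
\]
The sum runs over the moves with $x>y$ and $x'>y'$, and the amplitudes are
\[
h(x,y;x',y')=\begin{cases}A\,(x'-y')&\text{for an inward move,}\\ B\,(x-y)&\text{for an outward move.}\end{cases}
\]
\end{lemma}

For $c=1$ only inward moves occur, and this is the known fermionic form of the Calogero--Sutherland Hamiltonian \cite{BR,WY}. We extend $h$ antisymmetrically in each pair of arguments.

\begin{proof}
Put $g=x-y$ and $g'=x'-y'$. By (\ref{bf}), the off-diagonal part of $p_k\partial_k$ is $\sum\psi_{j-k}\psi_{i+k}\psi_i^*\psi_j^*$, summed over the $i,j$ for which the four sites are distinct. A given move occurs here with sign $+$ when $k=|g-g'|/2$, and with sign $-$ when $k=(g+g')/2$. So its amplitude in $\sum_k\phi(k)p_k\partial_k$ is
\[
\phi\bigl(|g-g'|/2\bigr)-\phi\bigl((g+g')/2\bigr).
\]
For $\oE$ this equals $-\frac12\min(g,g')$. For $\mathsf N=\sum_kk^{-1}p_k\partial_k$ it equals $4\min(g,g')/|g^2-g'^2|$.

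The operator $\mathsf N$ counts the factors of a monomial in the $t_k$, so $\oC-\oJ=[\mathsf N,\oW]$. A move from $\mu$ to $\nu$ has
\[
\kappa_\mu-\kappa_\nu=\tfrac12(x^2+y^2-x'^2-y'^2)=\tfrac14(g^2-g'^2).
\]
Hence its amplitude in $\oC-\oJ$ is $\operatorname{sgn}(g-g')\min(g,g')$. The lemma follows from
\[
H=\tfrac12(u_1+u_2)\oW+\tfrac12(u_2-u_1)(\oC-\oJ)+u_3\oE .\qedhere
\]
\end{proof}

Call a move \emph{admissible} if it removes no site of $Z$ and adds no site of $F$. All other moves annihilate $f_r$.

\begin{lemma}\label{Lrel}
Let $f_r$, $0<r<m$, be an eigenfunction of $H$.
\begin{enumerate}
\item[(a)] An admissible move with at most one site in $X$ has amplitude zero.
\item[(b)] If $r'\ge2$, an admissible move removing two sites of $F$ has amplitude zero.
\item[(c)] If $x\in F$, $e\in Z$, and $z,w\in X$ are distinct with $z+w=e-x$, then
\begin{equation}\label{rel}
b_z\,h(z,x;e,-w)=b_w\,h(w,x;e,-z).
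\end{equation}
\item[(d)] Let $r'\ge2$ and $A\ne0$. If $w_1,w_2,w_3\in X$ are distinct, and their sum is a site of $F$ below $-M$, then the points $(w_i,b_{w_i})\in\BC^2$ are collinear.
\end{enumerate}
\end{lemma}

\begin{proof}
Sort the admissible moves into classes, according to the sites of $F$ they remove and the sites of $Z$ they add. Different classes produce different diagrams. Every diagram of $f_r$ contains $F$ and avoids $Z$. So each class, except that of the moves inside $X$, contributes zero to $Hf_r$. We also use the identity
\[
\psi_z^*f_r=b_z\psi_{-z}f_{r-1}\qquad(z\in X),
\]
which follows from (\ref{agp}).

(a) Three sites of a move determine the fourth, so the move is alone in its class. It does not annihilate $f_r$, because $\psi_zf_r\ne0$ and $\psi_z^*f_r\ne0$ for $z\in X$.

(b) By (a), we may assume that both added sites lie in $X$. The class contributes $\psi_y^*\psi_x^*\,\eta f_r$, where $\eta=\sum h(x,y;z,w)\psi_z\psi_w$, summed over $z>w$ in $X$ with $z+w=x+y$. Since $r+2\le m$, Lemma \ref{Lef} gives $\eta=0$.

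(c) The class removing $x$ and adding $e$ contributes $\psi_e\psi_x^*\,\eta f_{r-1}$, where
\[
\eta=\sum_{z,w\in X,\ z+w=e-x}b_z\,h(z,x;e,-w)\,\psi_{-z}\psi_{-w}.
\]
Since $r+1\le m$, we have $\eta=0$. This is (\ref{rel}).

(d) Let $x=w_1+w_2+w_3$. Consider the class of moves that remove $x$ and have their other sites in $X$. They are all inward. The move $(-w_1,x)\to(w_2,w_3)$ contributes
\[
-A\,b_{w_1}(w_2-w_3)\,\psi_x^*\psi_{w_1}\psi_{w_2}\psi_{w_3}f_{r-1}.
\]
Lemma \ref{Lef}, with $p=3$ and $j=r-1$, gives
\[
b_{w_1}(w_2-w_3)+b_{w_2}(w_3-w_1)+b_{w_3}(w_1-w_2)=0.\qedhere
\]
\end{proof}

\section{The eigenfunctions among the $\tau$-functions}

The purpose of this section is to solve the relations of Lemma \ref{Lrel}.

\begin{proposition}\label{Pmain}
Let a homogeneous Pfaff $\tau$-function $f$ of degree $n\ge3$ be an eigenfunction of an operator $H\ne0$ of the form (\ref{H}). Up to a constant factor and simultaneous transposition of $f$ and $H$, one of the following holds:
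\begin{enumerate}
\item[(1)] $A=B=0$ and $f$ is a Schur polynomial;
\item[(2)] $B=0$ and $f$ is a combination of $\gs_\mu$ with $\mu_1\le2$;
\item[(3)] $f=R_{k,r}$ with $k\ge3$;
\item[(4)] $f=G_n$ with $n\ge4$;
\item[(5)] $f=\gs_3+\beta\,\gs_{(1,1,1)}$ with $\beta\ne0$.
\end{enumerate}
\end{proposition}

In the next four lemmas, $f_r$ is an eigenfunction of $H$ and $0<r<m$.

\begin{lemma}\label{Lorder}
Suppose $A\ne0$.
\begin{enumerate}
\item[(a)] All sites below $-K$, except $-M$, lie in $F$.
\item[(b)] If $e\in Z$, $w\in X$ and $e<w<M$, then
\begin{equation}\label{lin}
b_M(e+w)=b_w(e+M).
\end{equation}
\item[(c)] At most one site of $Z$ lies below $K$. If there is one, then $0<\rho<1$.
\item[(d)] Every site of $F$ lies below every site of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e\in Z$ and $w\in X\setminus\{\pm M\}$, and suppose that $x=e-M-w$ is lower than all sites outside $F$. With $z=M$, both moves in (\ref{rel}) are inward, and we obtain (\ref{lin}). If (\ref{lin}) holds for both $w=K$ and $w=-K$, adding the two equations gives $e=0$.

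If the lowest site outside $F$ were some $e<-M$, this argument would apply with $w=\pm K$, a contradiction. So all sites below $-M$ lie in $F$. The argument now applies whenever $e<w<M$, which proves (b). A site $e\in Z$ below $-K$ would again have to be $0$, which proves (a). For $e\in Z$ with $-K<e<K$ we get $\rho=(e+K)/(e+M)$. This number lies in $(0,1)$ and determines $e$, which proves (c).

Finally, suppose $e\in Z$, $x\in F$ and $e<x$. Then $y=e-M-x<-M$ lies in $F$. The inward move $(x,y)\to(e,-M)$ contradicts Lemma \ref{Lrel}(a).
\end{proof}

\begin{lemma}\label{Llinear}
If $A\ne0$ and $r'\ge2$, then $b_z/z$ is constant on $X$. If $B\ne0$ and $r\ge2$, then $|zb_z|$ is constant on $X$.
\end{lemma}

\begin{proof}
In the first case $m\ge3$, so $X_+$ contains sites $z<K$. For each of them, both triples $\{-M,-K,\pm z\}$ have sum below $-M$. By Lemmas \ref{Lorder}(a) and \ref{Lrel}(d), the line through $(-M,-b_M)$ and $(-K,-b_K)$ contains both points $\pm(z,b_z)$. It therefore passes through the origin, which proves the first claim. The second follows by (\ref{transp}).
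\end{proof}

\begin{lemma}\label{Lgap}
Suppose $A\ne0$, and all sites strictly between $K$ and $M$ lie in $Z$. Then either $M=K+1$, or $M=K+2$ and $B\ne0$.
\end{lemma}

\begin{proof}
For each integer $i$ with $0<i<M-K$, apply (\ref{rel}) with $x=i-M$, $e=K+i$, $z=M$ and $w=K$. The first move is inward and the second is outward, so
\[
A\,(2K+i)=\rho B\,(M+K-i).
\]
One such equation forces $B\ne0$. Two are incompatible, because the ratio $(2K+i)/(M+K-i)$ increases strictly with $i$.
\end{proof}

\begin{lemma}\label{Ltri}
Suppose $A\ne0$ and $B=0$. Then $Z$ has no site below $M$, or $F$ has no site above $-M$.
\end{lemma}

\begin{proof}
We first show that, for $x\in F$, $e\in Z$ and $z\in X$,
\begin{equation}\label{step}
-z<x\ \text{ and }\ e<z\quad\Longrightarrow\quad y:=x+z-e\in F\cup\{e\}.
\end{equation}
By Lemma \ref{Lorder}(d), $x<e<z$. If the conclusion fails, then $(z,x)\to(e,y)$ is an admissible inward move, and $y\in X$ by Lemma \ref{Lrel}(a). Put $w=-y$, so that $w<e<z$. In the move $(w,x)\to(e,-z)$ the highest site is $e$, so this move is outward. Thus the right side of (\ref{rel}) vanishes and the left side does not. This proves (\ref{step}).

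Now suppose that $d=\max F>-M$, and that some $e\in Z$ is below $M$. Taking $x=d$ and $z=M$ in (\ref{step}) gives $y>d$, hence $y=e$. So $2e=d+M>0$, and $e$ is the only site of $Z$ below $M$. Consequently all sites in $(e,M]$ lie in $X$, and $-e\in F$.

Apply (\ref{step}) repeatedly with $z=e+1$, starting from $x=-e$. It shows that $-e,-e+1,\dots,e-1$ all lie in $F$. Then $d=e-1$ and $M=e+1$, so $X=\{\pm M\}$. This contradicts $m\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmain}]
First let $f=\gs_\mu$, and suppose that (1) fails. After transposition, $A\ne0$. Moving a box of $\mu$ to a lower row is an inward move, so $\mu=(1^n)$. This partition admits an outward move, so $B=0$ and (2) holds.

By Theorem \ref{Thom}, we may now take $f=f_r$ with $0<r<m$. Replacing the pair $\pm M$ by $\pm K$ in a diagram lowers $\kappa_\mu$ by $M^2-K^2$. Hence
\begin{equation}\label{notW}
f_r\text{ is not an eigenfunction of }\oW .
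\end{equation}
So $(A,B)\ne(0,0)$, and we may assume $A\ne0$. If $r'=1$, $r\ge2$ and $B\ne0$, a further transposition gives $A\ne0$ and $r'\ge2$. Three cases remain.

\medskip\noindent\underline{Case 1: $r'\ge2$.} By Lemma \ref{Llinear}, we may take $b_z=z$. By (\ref{lin}) with $w=K$, the only possible site of $Z$ below $K$ is $0$. There is no $x\in F$ above $-K$, since the inward move $(x,-M-K-x)\to(-K,-M)$ would contradict Lemma \ref{Lrel}(b). Therefore
\begin{equation}\label{shape}
b_z=z,\qquad F=\{x<-K\}\setminus\{-M\},\qquad X=\{\pm M\}\cup\{0<|z|\le K\}.
\end{equation}
Lemma \ref{Lgap} applies. If $M=K+1$, we are in (3). If $M=K+2$, then $B\ne0$. The second part of Lemma \ref{Llinear} then forces $r=1$, and we are in (4).

\medskip\noindent\underline{Case 2: $r'=1$ and $B=0$.} Suppose that $Z$ has no site below $M$. By Lemma \ref{Lorder}(d), $F\cup X$ is a half-line. Each diagram of $f$ is this half-line with two sites deleted, which gives (2).

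Otherwise, $F$ has no site above $-M$, by Lemma \ref{Ltri}. Lemma \ref{Lorder}(a) gives $M=K+1$. The sites of $(-M,M)$ outside $X$ then form a nonempty symmetric subset of $Z$ below $K$. By Lemma \ref{Lorder}(c), this subset is $\{0\}$. Equation (\ref{lin}) with $e=0$ shows that $b_z/z$ is constant. So $f$ is a multiple of $R_{3,r}$.

\medskip\noindent\underline{Case 3: $r=r'=1$ and $B\ne0$.} Here $X=\{\pm K,\pm M\}$, and Lemma \ref{Lorder} also applies to the transpose. It shows that all sites above $K$, except $M$, lie in $Z$. It also shows that at most one site of $F$ lies above $-K$, and that $|\rho|>1$ if there is one. Comparing with Lemma \ref{Lorder}(c), we see that $(-K,K)$ contains at most one site. So $K=\frac12$ or $K=1$, and $M\le K+2$ by Lemma \ref{Lgap}.

For $K=\frac12$, the value $M=\frac32$ gives degree two, and $M=\frac52$ gives (5). For $K=1$ we may assume $0\in Z$, after transposition. Then (\ref{lin}) gives $\rho=K/M$, and (\ref{shape}) holds. The values $M=2$ and $M=3$ give $R_{3,1}$ and $G_4$.
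\end{proof}

\section{Duality and the proofs of Theorems \ref{Tjack} and \ref{Teig}}

The first duality in (\ref{dual}) is transposition. The second leaves the polynomial unchanged up to a factor, by the duality of Jack polynomials \cite[VI.10]{Mac}:
\begin{equation}\label{jdual}
P^{(\al)}_\lb(ct)\ \propto\ P^{(1/\al)}_{\lb'}(-ct/\al).
\end{equation}
The equation $D_{\al',c'}=\theta D_{\al,c}$ is equivalent to $c'=\theta c$, $\al'=\theta^2\al$ and $(\theta-1)(\theta\al+1)=0$. So the line $\BC D_{\al,c}$ determines $(\al,c)$ exactly up to the second duality.

Put
\[
H_\al=\tfrac12\oJ+2\al\oC+(\al-1)\oE,
\]
which equals $D_{\al,2\al}$ for $\al\ne0$.

\begin{lemma}\label{Lhook}
For $n\ge4$ we have $G_n=t_1\tilde\gs_{n-1}-2\tilde\gs_n$, and $G_n$ is an eigenfunction of $H_{\al_n}$. For $n\ge5$ it is a multiple of $P^{(\al_n)}_{(n-1,1)}(2\al_nt)$.
\end{lemma}

\begin{proof}
The Cauchy identity gives $\tilde\gs_k=\sum(i-j+1)\gs_{(i,j)}$, summed over $i\ge j\ge0$ with $i+j=k$. Expand $t_1\tilde\gs_{n-1}$ by Pieri's rule. For $j\ge1$, the coefficient of $\gs_{(i,j)}$ is $(i-j)+(i-j+2)$, which is its coefficient in $2\tilde\gs_n$. The coefficient of $\gs_n$ is $n$, and the three-row terms are those of (\ref{G}). This proves the formula.

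In the dual normalization $Q_\lb$ of the Jack polynomials, $Q_{(k)}(t)=\gs_k(t/\al)$. Their Pieri rule \cite{St,Mac} gives
\[
Q_{(1)}Q_{(n-1)}=Q_{(n-1,1)}+\frac{n}{1+(n-1)\al}\,Q_{(n)} .
\]
Hence
\[
Q_{(n-1,1)}(2\al t)=2t_1\tilde\gs_{n-1}-\frac n{1+(n-1)\al}\,\tilde\gs_n .
\]
The right side is an eigenfunction of $H_\al$ for $\al>0$, and by continuity for $\al=0$. At $\al=\al_n$ it equals $2G_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Teig}]
All listed polynomials are Pfaff $\tau$-functions by Theorem \ref{Thom}. In (ii), take $F$ to be a half-line and $r=1$. For (vi), take the data with $K=\frac12$, $M=\frac52$ from Case 3 above.

For the converse, we find the parameters in each case of Proposition \ref{Pmain}. In case (1), equation (\ref{AB}) gives $\al=1$ and $c=\pm1$, which is (i). In case (2) it gives $c=1$ or $c=-\al$. The second duality exchanges these two conditions, and transposing the latter gives (ii). Case (5) is (vi).

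In cases (3) and (4), let $\mathcal H$ be the vector space of operators (\ref{H}) that have $f$ as an eigenfunction. By (\ref{notW}), the map $H\mapsto(A,B)$ is injective on $\mathcal H$.

\begin{itemize}
\item Let $f=R_{k,r}$ with $r\ge2$. Lemma \ref{Llinear} gives $B=0$ on $\mathcal H$, so $\dim\mathcal H\le1$. Since $f\propto P^{(1/2)}_{(k^r)}$ by \cite[Proposition 7.1]{AKvM}, we have $\mathcal H=\BC D_{1/2,1}$. This is (iv).

\item Let $f=R_{n,1}$. Since $\tilde\gs_n(t)=Q_{(n)}(2\al t)$ for all $\al>0$, the space $\mathcal H$ is the plane spanned by the $H_\al$. Its equation is $u_3=\frac12u_2-2u_1$. For $D_{\al,c}$ this reads $(c-2\al)(c+2)=0$. The second duality exchanges the two solutions, so we obtain (iii).

\item Let $f=G_n$. Relation (\ref{rel}), with $x=1-M$, $e=M-1$, $z=M$ and $w=K$, gives $A=\rho B$ on $\mathcal H$. By Lemma \ref{Lhook}, $\mathcal H=\BC H_{\al_n}$. For $n=4$ this operator has $u_2=0$, so it is proportional to no $D_{\al,c}$. For $n\ge5$ we obtain (v).\qedhere
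\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tjack}]
Apply Theorem \ref{Teig} to $f=P^{(\al)}_\lb(ct)$. In cases (i), (iii), (iv) and (v), the listed polynomial is a multiple of a Jack polynomial with the given parameters and the stated shape. Linear independence then determines $\lb$.

By (\ref{jdual}) and triangularity, $P_\lb^{(\al)}(\al t)$ contains $\gs_\lb$, and contains only $\gs_\mu$ with $\mu\ge\lb$ in dominance order. So it is a two-row combination exactly when $\lb$ has at most two rows. This settles (ii).

In degree three, the Jack polynomials of shapes $(3)$, $(2,1)$ and $(1,1,1)$ are proportional to
\[
p_1^3+3\al p_1p_2+2\al^2p_3,\qquad p_1^3+(\al-1)p_1p_2-\al p_3,\qquad p_1^3-3p_1p_2+2p_3 .
\]
After $t\mapsto ct$, their coefficients of $\gs_{(2,1)}$ are $2c(c^2-\al^2)$, $c(2c^2+\al)$ and $2c(c^2-1)$. The zeros of the first and third belong to (ii), up to duality. Those of the second give (vi).
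\end{proof}

\begin{proof}[Proof of Corollary \ref{Cchain}]
In the proof of Theorem \ref{Thom}, take $R$ so large that $\pi\Phi=\Phi$. The nonzero members correspond to $r=0,\dots,m$, so the given member has $r,r'\ge2$. That proof shows that $\Phi=Ce^\om|F\rangle$, with the data of this member. In Proposition \ref{Pmain}, only case (3) allows $r,r'\ge2$.
\end{proof}

\section{Proof of Theorem \ref{Tmac}}

Write $P_\lb(q,T)=\sum_\mu c_{\lb\mu}\gs_\mu$. The facts on Macdonald polynomials used below are from \cite[Chapter VI]{Mac}.

\begin{lemma}\label{Llocal}
\begin{enumerate}
\item[(a)] Suppose that $\lb$ and $\mu$ agree outside rows $i,\dots,j$, and $\mu_j\ge\lb_j$. Then $c_{\lb\mu}$ is unchanged if we keep only these rows and subtract $\lb_j$ from each of them.
\item[(b)] The coefficient $c_{\lb\mu}$ is unchanged if both partitions are replaced by their complements in a common rectangle.
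\item[(c)] For $k,l\ge1$,
\[
c_{(k+1,1^{l-1}),(k,1^l)}=\frac{(q-T)(1-q^k)(1-q^{k-1}T^l)}{(1-q)(1-q^{k-1}T)(1-q^kT^l)} .
\]
\item[(d)] For $k\ge3$, $c_{(k),(k-2,1,1)}$ vanishes if and only if $T=q$ or $T=q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $N$ variables $x_1,\dots,x_N$. Macdonald and Schur polynomials share the following properties. The coefficient of $x_1^{\lb_1}$ in $P_\lb$ is $P_{(\lb_2,\lb_3,\dots)}(x_2,\dots,x_N)$, so a common first row can be deleted. Multiplication by $x_1\cdots x_N$ adds a column, and $P_\lb$ is stable under $x_N=0$; so a common last row can be subtracted and then deleted. This proves (a). Also, $(x_1\cdots x_N)^kP_\lb(x^{-1})$ is the polynomial of the complement of $\lb$ in $(k^N)$, which proves (b).

By the Cauchy identity and \cite[I.3, Example 3]{Mac}, $P_{(k)}$ is a nonzero multiple of
\begin{equation}\label{row}
\sum_{|\mu|=k}\gs_\mu\prod_{(i,j)\in\mu}\frac{q^{i-1}-Tq^{j-1}}{1-q^{\mu_i+\mu'_j-i-j+1}} .
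\end{equation}
This gives (d). For (c), use the Pieri rule
\[
P_{(k)}\,\gs_{(1^l)}=P_{(k+1,1^{l-1})}+\frac{(1-q^k)(1-q^{k-1}T^{l+1})}{(1-q^{k-1}T)(1-q^kT^l)}\,P_{(k,1^l)} .
\]
The coefficient of $\gs_{(k,1^l)}$ on the left is $1+c_{(k),(k-1,1)}$, the second term being absent for $k=1$. By (\ref{row}), it equals $\frac{(1-q^k)(1-T)}{(1-q)(1-q^{k-1}T)}$. So the coefficient in (c) is
\[
\frac{1-q^k}{1-q^{k-1}T}\left(\frac{1-T}{1-q}-\frac{1-q^{k-1}T^{l+1}}{1-q^kT^l}\right),
\]
which simplifies to the stated product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmac}]
\underline{Necessity.} Let $P_\lb$ be a Pfaff $\tau$-function, with $T\ne q$ and $\lb_1\ge3$. Call a pair of rows $i<j$ \emph{active} if some move, removing the $i$-th and $j$-th sites of the diagram of $\lb$, leads to a partition $\mu$ with $c_{\lb\mu}\ne0$. By Theorem \ref{Thom}, the two removed sites form a pair $\pm z$ in (\ref{fr}). So $(\lb_i-i)+(\lb_j-j)$ is the same for all active pairs. In particular,
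\begin{equation}\label{nest}
\text{no two distinct active pairs satisfy }i\le i'\text{ and }j\le j'.
\end{equation}

Let $i_1<\dots<i_p$ be the rows with $d_a=\lb_{i_a}-\lb_{i_a+1}>0$. Moving one box from row $i$ to row $j$, and using Lemma \ref{Llocal}(a)--(c), we find two kinds of active pairs:
\[
(i_a,\ i_a+1)\ \text{ if }d_a\ge2,\qquad(i_a,\ i_{a+1}+1)\ \text{ if }d_a=1\text{ or }d_{a+1}=1 .
\]
For the first kind, the relevant rows reduce to $(d_a,0)$. For the second kind they reduce to $(d_a+1,1^{l-1},0)$ if $d_{a+1}=1$, and to the complement of $(d_{a+1}+1,1^{l-1},0)$ if $d_a=1$. Here $l=j-i$.

Suppose $p\ge2$. If some $d_a\ge2$, it gives a pair of the first kind, and a neighbouring $d_{a\pm1}$ gives another pair, of one kind or the other. If all $d_a=1$, then $p=\lb_1\ge3$, and there are two consecutive pairs of the second kind. Both situations contradict (\ref{nest}).

Hence $\lb=(k^r)$ with $k\ge3$, and $(r,r+1)$ is active. The partition $(k^{r-1},k-2,1,1)$ is obtained by a move removing the $r$-th and $(r+2)$-th sites. Its coefficient vanishes by (\ref{nest}). Lemma \ref{Llocal}(a) and (d) then give $T=q^2$.

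\medskip\noindent\underline{Sufficiency.} For $T=q$ we have $P_\lb=\gs_\lb$. For $\lb_1\le2$, triangularity makes $P_\lb$ the transpose of a two-row combination.

Let $T=q^2$, at first with $0<q<1$. In $r$ variables, $P_{(k^r)}=(z_1\cdots z_r)^k$. By the Cauchy identity and constant term orthogonality, $P_{(k^r)}$, as a function of $t$, is a nonzero multiple of the constant term in $z$ of
\[
\prod_{i\ne j}\Bigl(1-\frac{z_i}{z_j}\Bigr)\Bigl(1-\frac{qz_i}{z_j}\Bigr)\prod_{j=1}^rz_j^{-k}e^{\xi(t,z_j)+\xi(t,qz_j)} .
\]
The first product is a constant times $\Delta(z_1,qz_1,\dots,z_r,qz_r)\prod_jz_j^{1-2r}$, where $\Delta$ is the Vandermonde determinant. Put $\psi(y)=\sum_{x\in\BZ}\psi_xy^x$, and let $|0\rangle$ be the vacuum of charge zero. Then
\[
\psi(y_1)\cdots\psi(y_{2r})|0\rangle=\Delta(y)\prod_ie^{\xi(t,y_i)}.
\]
So the constant term is a multiple of $\om_q^r|0\rangle$, where
\[
\om_q=\sum_{\substack{x>y\ge0\\ x+y=k+2r-1}}(q^y-q^x)\,\psi_x\psi_y .
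\]
Comparing coefficients of $\gs_{(k^r)}$ gives
\[
P_{(k^r)}(q,q^2)=\prod_{y=0}^{r-1}\bigl(q^y-q^{k+2r-1-y}\bigr)^{-1}\ \frac{\om_q^r}{r!}|0\rangle .
\]
Both sides are rational in $q$, so this holds for every allowed $q\ne0$. The right side has the form (\ref{agp}), after a translation of the sites. For $q=0$ we have $T=q$.
\end{proof}

\section{Examples}

\subsubsection*{Example 1: The chain through a hook Jack polynomial}

Take the moment matrix of the rectangular chain of \cite{AKvM} of size $n+3$, together with a vector $v$:
\[
m_{ij}(t)=(j-i)\,\tilde\gs_{n+2-i-j}(t),\qquad(v_0,v_1,v_2,\dots)=(t_1,1,0,\dots).
\]
Both evolve by $e^{\sum t_k\Lambda^k}$, where $\Lambda$ is the shift matrix. According to \cite[Section 4]{vdL}, the bordered Pfaffians
\[
\tau_{2r+1}=\operatorname{pf}\begin{pmatrix}(m_{ij})_{0\le i,j\le2r}&(v_i)_{0\le i\le 2r}\\[2pt]-(v_j)_{0\le j\le 2r}^{\top}&0\end{pmatrix}
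\]
solve (\ref{bil}). The first two are
\[
\tau_1=t_1,\qquad\tau_3=m_{12}v_0-m_{02}v_1=t_1\tilde\gs_{n-1}-2\tilde\gs_n=G_n .
\]
For $n=5$ we obtain
\[
P^{(1/16)}_{(4,1)}(t/8)\ \propto\ -7\gs_5+3\gs_{(3,1,1)}+\gs_{(2,2,1)} .
\]
As a check, set all $p_k=y$. By the hook-content formula, the right side becomes
\[
\tfrac2{15}\,y\,(y+\tfrac12)(y+1)(y+\tfrac32)(y-8).
\]
This is proportional to Stanley's product $\prod_{(i,j)\in\lb}\bigl(cy+\al(j-1)-(i-1)\bigr)$ for $\lb=(4,1)$, $\al=\frac1{16}$ and $c=\frac18$.

\subsubsection*{Example 2: A $q$-deformation of the hooks}

The hook family deforms in rescaled times. Let $q\ne0$, and put
\[
p_k=kt_k\,\frac{1-q^{2k}}{1-T^k}
\]
in the Macdonald polynomials. Then $Q_{(k)}=\sum(q^j+\dots+q^i)\,\gs_{(i,j)}(t)$, summed over $i\ge j\ge0$ with $i+j=k$. The Pieri rule reads
\[
Q_{(n-1,1)}=Q_{(1)}Q_{(n-1)}-\frac{(1-T)(1-q^n)}{(1-q)(1-q^{n-1}T)}\,Q_{(n)} .
\]
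For $j\ge1$, the coefficient of $\gs_{(i,j)}$ in $Q_{(1)}Q_{(n-1)}$ is $(1+q)^2/q$ times its coefficient in $Q_{(n)}$. On the curve
\[
q(1-T)(1-q^n)=(1+q)^2(1-q)(1-q^{n-1}T),
\]
only the Schur polynomials occurring in (\ref{G}) survive. So $Q_{(n-1,1)}$ is a Pfaff $\tau$-function there, by Theorem \ref{Thom} with $r=1$. We have not classified the Macdonald polynomials under all rescalings of this kind.

\end{document}
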